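\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tA}{\widetilde A}
\newcommand{\ta}{\widetilde a}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\p}{\partial}
\newcommand{\DR}{\mathrm{DR}}
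\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{The Hodge filtration on GKZ-systems via toric compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Reichelt and Sevenheck that the Hodge filtration on a homogeneous, normal GKZ-system with admissible parameter is a shift of the order filtration. We work on a smooth toric compactification, where the Hodge module to be integrated is locally an external product of modules in one variable. The same computation describes the Hodge filtration without normality or admissibility, in terms of the lattice points of a translated cone.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Gel'fand, Kapranov and Zelevinsky attached to an integer matrix and a parameter vector a holonomic $\cD$-module, the GKZ-system \cite{GKZ89}. For a homogeneous matrix, this module governs the Euler integrals $\int t^{-\beta}f^{\beta_0}\,dt/t$ of a Laurent polynomial $f$ with variable coefficients \cite{GKZ90}. For non-degenerate $f$ and zero parameter, Batyrev \cite{Bat93} and Stienstra \cite{Sti98} expressed the Hodge filtration on the corresponding cohomology groups by the degree in a semigroup ring. Reichelt \cite{Rei14} made GKZ-systems with suitable integer parameters into mixed Hodge modules. Reichelt and Sevenheck \cite{RS20} extended this to real parameters and determined the Hodge filtration on the whole space of coefficients, singular locus included.

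Our aim is a short proof of their main theorem, \cite[Theorem 5.35]{RS20}. Throughout, $\tA$ is a $(d+1)\times(n+1)$ integer matrix with columns $\ta_i=(1,a_i)$, where $a_0=0$ and $\Z\tA=\Z^{d+1}$. Every homogeneous matrix whose columns generate the lattice has this form in a suitable basis. The parameter is $\tb=(\beta_0,\beta)\in\R\times\R^d$. The remaining terms are defined in section \ref{sec:GKZ}.

\begin{theorem-non}[Theorem \ref{thm:main} below]
Suppose that $\tA$ is normal, that $\tb$ is admissible and that $\beta_0\in(-1,0]$. Then the GKZ-system $\cM^{\tb}_{\tA}$ underlies the complex mixed Hodge module ${}^H\cG^{\tb}_{\tA}$ attached to the Euler integral, and for all $p\in\Z$
\[
F^H_p\cM^{\tb}_{\tA}=F^{ord}_{p+d}\cM^{\tb}_{\tA}.
\]
\end{theorem-non}

The Hodge module ${}^H\cG^{\tb}_{\tA}$ is the one considered in \cite{RS20}. We compute it without assuming normality or admissibility. Let $R$ be the free $\C[\lambda_0,\dots,\lambda_n]$-module on the lattice points of the cone $\tb+\R_{\geq0}\tA$, filtered by their first coordinate. It carries the twisted derivations $\Theta_0,\dots,\Theta_d$ of formula \eqref{eq:Theta}.

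\begin{theorem-non}[Theorem \ref{thm:general} below]
For every $\tb\in(-1,0]\times\R^d$, the $\cD$-module underlying ${}^H\cG^{\tb}_{\tA}$ has global sections $R/\sum_l\Theta_lR$, and $F^H_p$ is the image of $R_{p+d}$.
\end{theorem-non}

For normal $\tA$ and admissible $\tb$ these lattice points form the semigroup $\N\tA$, and the quotient is the GKZ-system (Lemma \ref{lem:GKZ}). The two hypotheses enter nowhere else.

Section \ref{sec:example} shows the mechanism in an example, and section \ref{sec:toric} contains the proof. On a smooth toric compactification adapted to $f$, the equation of $\{f=0\}$ can be used as a coordinate in place of one coefficient of $f$. This makes the Hodge filtration explicit before integration. A homotopy then replaces the filtered de Rham complex by its logarithmic part. The terms of that part have two-step resolutions by sums of toric line bundles, whose higher cohomology vanishes by convexity.

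The proof in \cite{RS20} takes a different route. It first finds the Hodge filtration on the direct image under a monomial embedding of a torus, using \cite{SW09}, the bounds on $b$-functions from \cite{RSW18} and Gr\"obner bases in the Weyl algebra. It then follows this filtration through an integral transform, using strict Euler--Koszul resolutions and the local cohomology of semigroup rings. Later work on the Fourier--Laplace transform of monodromic Hodge modules \cite{CD21,SaiT22,Dir24} provides general tools for the second step, but these need the first step as input. Our proof uses neither step, and no statement of \cite{RS20}.

The closest earlier argument is due to Mochizuki \cite{Moc15b}. For the parameter $0$, he describes the mixed twistor $\cD$-modules of GKZ-systems by toric resolutions and logarithmic de Rham complexes. Under a further assumption he deduces the Hodge filtration (see Corollary 6.60 there). The extension by $!$ along the hypersurface and by $*$ along the toric boundary, which we use, already occurs in his work. Fu \cite{Fu26} uses logarithmic complexes on toric varieties for general parameters, at the level of $\cD$-modules. What we add is a direct filtered computation, valid for all real parameters, which needs no twistor theory and no Fourier--Laplace transformation. Its tools are classical. Lemma \ref{lem:GKZ} is the presentation of GKZ-systems familiar from \cite{DL93,Ado94}. Lemma \ref{lem:vanishing} is Demazure's vanishing argument \cite{Dem70}, \cite[Section 3.5]{Ful93}, with real coefficients. Proposition \ref{prop:log} adapts Deligne's comparison of the logarithmic complex with the pole order filtration \cite[Proposition II.3.13]{Del70}.

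\medskip
We close the introduction with our conventions and with the facts on Hodge modules that we need. All $\cD$-modules are algebraic left modules. We write $D_x=\C[x]\langle\p_x\rangle$, and similarly for other Weyl algebras. As in \cite{RS20}, complex mixed Hodge modules are direct summands of real ones (see \cite[Definition 3.2.1]{DS13} and \cite[Section 13.5]{Moc15a}). A regular connection of rank one with unitary monodromy is regarded as a complex Hodge module with $\mathrm{Gr}^F$ concentrated in degree $0$.

\begin{enumerate}
\item[(H1)] Direct images are compatible with composition. If $j$ is the inclusion of the complement of a divisor, then $j_*$ and $j_!$ are exact and commute with restriction to open sets and with external products. On underlying $\cD$-modules, $j_*$ is the sheaf-theoretic direct image. An external product has the filtration $F_p=\sum_{p'+p''=p}F_{p'}\boxtimes F_{p''}$. See \cite[2.11, 2.17, 3.28, 4.3]{Sai90}.

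\item[(H2)] Let $j:\C^*\to\C$ be the inclusion and $\gamma\in\R$. The module $j_*(\cO x^\gamma)$ has the basis $x^\alpha$, $\alpha\in\gamma+\Z$. Here $F_p=0$ for $p<0$, and for $p\geq0$ the step $F_p$ is spanned by the $x^\alpha$ with $\alpha\geq-1-p$. If $\gamma\in(-1,0]$, then $j_!(\cO x^\gamma)$ is $D_x/D_x(x\p_x-\gamma)$ with the order filtration, and the class of $1$ restricts to $x^\gamma$.

These are Saito's formulas $F_p=\sum_{i=0}^p\p_x^iV^{\geq-1}$ for $j_*$ and $F_p=\sum_{i=0}^p\p_x^iV^{>-1}$ for $j_!$, where the $V$-filtration is indexed by the eigenvalues of $x\p_x$. See \cite[3.2]{Sai88} and \cite[2.8]{Sai90}.

\item[(H3)] Let $X$ be smooth and projective of dimension $d$, let $V$ be smooth and affine, and let $\pi:X\times V\to V$ be the projection. Let $(\cN,F)$ underlie a mixed Hodge module ${}^H\!\cN$ on $X\times V$. The relative de Rham complex $\DR\,\cN$ has the subcomplexes
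\[
F_p\DR\,\cN=\bigl[F_p\cN\to\Omega^1_{X\times V/V}\otimes F_{p+1}\cN\to\dots\to\Omega^d_{X\times V/V}\otimes F_{p+d}\cN\bigr],
\]
placed in degrees $-d,\dots,0$. The $\cD_V$-module underlying $\cH^0\pi_*{}^H\!\cN$ has global sections $\HH^0(X\times V,\DR\,\cN)$, and $F^H_p$ is the image of $\HH^0(X\times V,F_p\DR\,\cN)$. See \cite[2.3]{Sai88} and \cite[Theorem 2.14]{Sai90}.
\end{enumerate}

\section{A first example}\label{sec:example}

This section is an illustration and is not used later. We take the example of \cite[Section 2]{RS20}:
\[
\tA=\begin{pmatrix}1&1&1\\0&1&-1\end{pmatrix},\qquad\tb=0,\qquad f=\lambda_0+\lambda_1t+\lambda_2t^{-1}.
\]
Extend the constant Hodge module on $\{f\neq0\}\subset\C^*\times\C^3$ to a module $\cN$ on $\PP^1\times\C^3$, by $!$ along $f=0$ and by $*$ along $t=0,\infty$. On the chart containing $t=0$, the function $y=tf=\lambda_2+\lambda_0t+\lambda_1t^2$ can replace $\lambda_2$ as a coordinate. There $\cN$ is the filtered external product
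\[
\C[t^{\pm1}]\otimes(D_y/D_yy\p_y)\otimes\C[\lambda_0,\lambda_1].
\]
Put $e=1\otimes1\otimes1$. Then $t^m\p_{\lambda_0}^ke=t^{m+k}\otimes\p_y^k\otimes1$. This section has no pole at $0$ if $m\geq-k$, and by symmetry it has none at $\infty$ if $m\leq k$.

Let $\cN^{\log}_p\subset F_p\cN$ be the subsheaf of sections without pole. The relations $f\p_{\lambda_0}^{k+1}e=-k\p_{\lambda_0}^ke$ give a resolution
\[
0\to\bigoplus_{k=0}^{p-1}\cO(2k)\to\bigoplus_{k=0}^{p}\cO(2k)\to\cN^{\log}_p\to0.
\]
Since $H^1(\PP^1,\cO(2k))=0$, the sheaf $\cN^{\log}_p$ has no higher cohomology, and its global sections are generated by the $t^m\p_{\lambda_0}^ke$ with $|m|\leq k\leq p$. These are exactly the derivatives of $e$ of order at most $p$ in the $\lambda_i$, because $\p_{\lambda_1}e=t\p_{\lambda_0}e$ and $\p_{\lambda_2}e=t^{-1}\p_{\lambda_0}e$.

Finally, $t\p_t$ multiplies the leading term of a pole by a non-zero constant. So poles can be removed by partial integration, and $F_p\DR\,\cN$ may be replaced by $[\cN^{\log}_p\to\frac{dt}t\otimes\cN^{\log}_{p+1}]$. Hence $F^H_p$ is obtained by applying operators of order at most $p+1$ to the class of $\frac{dt}t\otimes e$.

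\section{GKZ-systems and Euler integrals}\label{sec:GKZ}

We recall the two objects to be compared and rewrite the GKZ-system in terms of lattice points. Let $V=\C^{n+1}$ and $T=(\C^*)^d$ have coordinates $\lambda=(\lambda_0,\dots,\lambda_n)$ and $t=(t_1,\dots,t_d)$. Put $D_V=\Gamma(V,\cD_V)$ and
\[
f=\sum_{i=0}^n\lambda_it^{a_i},\qquad C=\R_{\geq0}\tA.
\]
The entries of $\tA$ are written $\ta_{li}$, with $0\leq l\leq d$ and $0\leq i\leq n$.

\subsection{GKZ-systems and lattice points}

\begin{definition}
The GKZ-system $\cM^{\tb}_{\tA}$ is the quotient of $\cD_V$ by the left ideal generated by the operators
\[
\p_\lambda^\nu-\p_\lambda^{\nu'}\quad(\nu,\nu'\in\N^{n+1},\ \tA\nu=\tA\nu'),\qquad
E_l-\beta_l=\sum_{i=0}^n\ta_{li}\lambda_i\p_{\lambda_i}-\beta_l\quad(0\leq l\leq d).
\]
The order of differential operators induces a filtration $F^{ord}_\bullet$ on it.

The matrix $\tA$ is \emph{normal} if $\N\tA=\Z^{d+1}\cap C$. For a facet $\tau$ of $C$, let $h_\tau$ be the primitive integral linear form which vanishes on $\tau$ and is non-negative on $C$. The parameter $\tb$ is \emph{admissible} if $-1<h_\tau(\tb)\leq0$ for all facets $\tau$.
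\end{definition}

In \cite{RS20} the admissible set is written as $\mathfrak A_{\tA}=\bigcap_\tau\bigl(\R\tau-[0,1/h_\tau(c))\cdot c\bigr)$, where $c=\sum_i\ta_i$. This is the same set, because $\R\tau=\ker h_\tau$.

On $\C[\lambda][t_0^{\pm1},\dots,t_d^{\pm1}]$ we let $\p_{\lambda_i}\in D_V$ act by $\p/\p\lambda_i+t_0t^{a_i}$, and we put
\begin{equation}\label{eq:Theta}
\Theta_l=t_l\p_{t_l}+\sum_{i=0}^n\ta_{li}\lambda_it_0t^{a_i}-\beta_l\qquad(0\leq l\leq d).
\end{equation}
These operators are the formal conjugates of $\p/\p\lambda_i$ and $t_l\p_{t_l}$ by $t_0^{-\beta_0}t^{-\beta}\exp(t_0f)$. They therefore commute, and the $\Theta_l$ are $D_V$-linear. Define
\[
S=\Z^{d+1}\cap(\tb+C),\qquad R=\bigoplus_{(k,m)\in S}\C[\lambda]\,t_0^kt^m,\qquad R_p=\bigoplus_{(k,m)\in S,\ k\leq p}\C[\lambda]\,t_0^kt^m.
\]
Since $S+\ta_i\subset S$, the space $R$ is a $D_V$-module and $\Theta_lR_{p-1}\subset R_p$.

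\begin{lemma}\label{lem:GKZ}
Let $\tA$ be normal and $\tb$ admissible. There is a $D_V$-linear isomorphism
\[
\Gamma(V,\cM^{\tb}_{\tA})\simeq R\Big/\sum_{l=0}^d\Theta_lR
\]
which carries $F^{ord}_p$ onto the image of $R_p$.
\end{lemma}

\begin{proof}
A lattice point $z$ lies in $S$ if and only if $h_\tau(z)\geq h_\tau(\tb)$ for all $\tau$. As $h_\tau(z)$ is an integer and $h_\tau(\tb)\in(-1,0]$, this means $h_\tau(z)\geq0$. Hence $S=\Z^{d+1}\cap C=\N\tA$.

The $D_V$-linear map $D_V\to R$ with $1\mapsto1$ sends $g(\lambda)\p_\lambda^\nu$ to $g(\lambda)t_0^kt^m$, where $(k,m)=\tA\nu$ and thus $k=|\nu|$. So it maps the operators of order at most $p$ onto $R_p$, and its kernel is generated by the $\p_\lambda^\nu-\p_\lambda^{\nu'}$ with $\tA\nu=\tA\nu'$. It sends $E_l-\beta_l$ to $\Theta_l(1)$. Since $\Theta_l$ is $D_V$-linear, it maps $D_V(E_l-\beta_l)$ onto $\Theta_lR$.
\end{proof}

\subsection{The Hodge module of the Euler integral}

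Let $j:U=\{f\neq0\}\to T\times V$ be the inclusion and $\pr:T\times V\to V$ the projection. As $\tb$ is real, the connection $\cO_U\,t^{-\beta}f^{\beta_0}$ has unitary monodromy. Let ${}^H\!\cL$ be the corresponding Hodge module on $U$.

\begin{definition}\label{def:G}
We put ${}^H\cG^{\tb}_{\tA}=\cH^0\pr_*\,j_!\,{}^H\!\cL$. Its underlying filtered $\cD_V$-module is denoted by $(\cG^{\tb}_{\tA},F^H_\bullet)$.
\end{definition}

The functions $(t,f,\lambda_1,\dots,\lambda_n)$ are coordinates on $T\times V$. By (H1), $j_!{}^H\!\cL$ is thus the external product of $\cO_Tt^{-\beta}$, the $!$-extension of $\cO_{\C^*}f^{\beta_0}$, and $\cO_{\C^n}$. Up to the cohomological shift which places it in degree $0$, this is the object $q^*\,{}^p\C^{\beta}_T\otimes F^*j_!\,{}^p\C_{\C^*}^{-\beta_0-1}$ of \cite[Section 5.2]{RS20}, where $F$ is our $f$ and $q$ is the projection to $T$. So Definition \ref{def:G} gives the Hodge module defined there.

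\section{Hodge filtration on a toric compactification}\label{sec:toric}

In this section we compute $(\cG^{\tb}_{\tA},F^H_\bullet)$. We assume that $\beta_0\in(-1,0]$. Normality and admissibility are not assumed until Theorem \ref{thm:main}.

Let $\Delta\subset\R^d$ be the convex hull of the $a_i$, and put $\psi(v)=\max_i\langle-a_i,v\rangle$. By toric resolution of singularities \cite[Theorem 11.1.9]{CLS11}, the normal fan of $\Delta$ has a refinement $\Sigma$ whose toric variety $X$ is smooth and projective. The function $\psi$ is linear on each cone $\sigma\in\Sigma$. Write $Y=X\times V$ and $Y_\sigma=X_\sigma\times V$, where $X_\sigma$ is the affine chart of $\sigma$. Since $Y_\sigma\cap Y_{\sigma'}=Y_{\sigma\cap\sigma'}$, all cohomology on $Y$ below can be computed from the sections over the $Y_\sigma$ by \v Cech complexes.

\subsection{Cohomology of some line bundles}

We first realize $R_p$ as the space of sections of an acyclic vector bundle. For $(k,m)\in\N\times\Z^d$ we have $k-\beta_0\geq0$, and therefore
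\[
\phi_{k,m}(v):=\langle m-\beta,v\rangle+(k-\beta_0)\psi(v)=\max_i\,\langle m-\beta-(k-\beta_0)a_i,\,v\rangle.
\]
This function is convex on $\R^d$ and linear on each cone of $\Sigma$. Let $B_k$ be the toric divisor on $X$ whose coefficient at the ray with primitive generator $v$ is $\lfloor\phi_{k,0}(v)\rfloor$. Put
\[
\cP_p=\bigoplus_{k=0}^pt_0^k\cdot\cO_X(B_k)\boxtimes\cO_V,
\]
so that $\cP_p=0$ for $p<0$. By construction, $\Gamma(Y_\sigma,\cP_p)$ is the free $\C[\lambda]$-module on the monomials $t_0^kt^m$ with $0\leq k\leq p$ and $\phi_{k,m}\geq0$ on $\sigma$.

\begin{lemma}\label{lem:vanishing}
We have $H^0(Y,\cP_p)=R_p$ and $H^i(Y,\cP_p)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The \v Cech complex for the covering by maximal cones is a direct sum of complexes $\C[\lambda]t_0^kt^m\otimes_\C\check C^\bullet_{k,m}$. Fix $(k,m)$ and consider the convex set $O=\{\phi_{k,m}<0\}\subset\R^d$. The complex $\check C^\bullet_{k,m}$ has one basis vector for each non-empty set of maximal cones whose intersection misses $O$. So it is the cochain complex of the full simplex on the set of maximal cones, relative to the nerve of the covering of $O$ by the sets $O\cap\sigma$.

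Suppose that $O\neq\emptyset$. This is a finite closed covering of $O$ with convex intersections, so its nerve has the cohomology of $O$ by Leray's theorem \cite[II.5.2]{God58}. Both the simplex and the nerve then have the cohomology of a point, and $\check C^\bullet_{k,m}$ is acyclic. If $O=\emptyset$, the cohomology of $\check C^\bullet_{k,m}$ is $\C$, in degree $0$.

By separation of convex sets, $O=\emptyset$ if and only if $0$ lies in the convex hull of the vectors $m-\beta-(k-\beta_0)a_i$. This means $m-\beta\in(k-\beta_0)\Delta$, that is, $(k,m)\in S$. Finally, every $(k,m)\in S$ satisfies $k\geq\beta_0>-1$, hence $k\geq0$. So we obtain all monomials of $R_p$.
\end{proof}

\subsection{The Hodge filtration in charts}

Let $\iota:T\times V\to Y$ be the inclusion, and let $(\cN,F)$ underlie $\iota_*j_!{}^H\!\cL$. By (H1), the space $N=\Gamma(Y_\sigma,\cN)$ is the same for all $\sigma$; only its filtration depends on $\sigma$. We now write down this filtration and relate it to the bundles $\cP_p$.

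Let $\sigma\in\Sigma$ be any cone. It is spanned by the first $s$ vectors of a basis $v_1,\dots,v_d$ of $\Z^d$. Define monomials $x_1,\dots,x_d$ by $t^m=\prod_rx_r^{\langle m,v_r\rangle}$. They identify $X_\sigma$ with $\C^s\times(\C^*)^{d-s}$. Choose an index $u$ with $\psi=\langle-a_u,\cdot\rangle$ on $\sigma$. Then all $t^{a_i-a_u}$ are regular on $X_\sigma$. Put
\[
y=t^{-a_u}f=\lambda_u+\sum_{i\neq u}\lambda_it^{a_i-a_u},\qquad\lambda'=(\lambda_i)_{i\neq u}.
\]
Then $(x,y,\lambda')$ is a system of coordinates on $Y_\sigma$, in which
\[
U=\{x_1\cdots x_s\,y\neq0\},\qquad t^{-\beta}f^{\beta_0}=x^\gamma y^{\beta_0},\qquad\text{where }\gamma_r=\langle\beta_0a_u-\beta,v_r\rangle.
\]
So $\cN|_{Y_\sigma}$ is an external product of modules in one variable. Give $Q=D_y/D_y(y\p_y-\beta_0)$ the order filtration. By (H1) and (H2),
\begin{equation}\label{eq:chart}
\Gamma(Y_\sigma,F_p\cN)=\bigoplus_{\mu\in\gamma+\Z^d}x^\mu\otimes F_{p-w(\mu)}Q[\lambda'],\qquad
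w(\mu)=\sum_{r=1}^s\max\bigl(0,\lceil-\mu_r\rceil-1\bigr).
\end{equation}

For $\sigma=\{0\}$ every index $u$ is allowed. Formula \eqref{eq:chart} then shows that $F_0\cN|_{T\times V}$ is a free $\cO$-module with basis $e=x^\gamma\otimes1$. A section of this line bundle is determined by its restriction to $U$, and $e|_U=t^{-\beta}f^{\beta_0}$. Hence $e\in N$ does not depend on $u$ or on the basis. Define a $\C[\lambda,t^{\pm1}]$-linear map
\[
\rho:\C[\lambda,t^{\pm1}][t_0]\longrightarrow N,\qquad t_0^k\longmapsto\p_{\lambda_0}^ke.
\]
Here and below, $\p_{\lambda_i}$ and $\p_{t_l}$ refer to the original coordinates $(t,\lambda)$. Since $\p_{\lambda_0}y=t^{-a_u}$, the chain rule gives, in each of the charts above,
\begin{equation}\label{eq:rho}
\rho(t_0^kt^m)=x^\mu\otimes\p_y^k,\qquad\text{where }\mu_r=\langle m-\beta-(k-\beta_0)a_u,\,v_r\rangle.
\end{equation}
For $\sigma=\{0\}$ and $u=0$ we have $y=f$ and $\rho(t_0^k)=t^{-\beta}\otimes\p_y^k$. It follows that
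\[
\p_{\lambda_i}\rho(t_0^k)=t^{a_i}\rho(t_0^{k+1}),\qquad t_l\p_{t_l}\rho(t_0^k)=-\beta_l\,\rho(t_0^k)+(t_l\p_{t_l}f)\,\rho(t_0^{k+1}).
\]
By the Leibniz rule,
\begin{equation}\label{eq:intertwine}
\rho\text{ is $D_V$-linear, and }\ t_l\p_{t_l}\circ\rho=\rho\circ\Theta_l\ \text{ for }1\leq l\leq d.
\end{equation}
The map $\rho$ induces $\cO_Y$-linear maps $\cP_p\to\cN$. We denote their images by $\cN^{\log}_p$.

\begin{lemma}\label{lem:resolution}
In each chart we have
\begin{equation}\label{eq:logchart}
\Gamma(Y_\sigma,\cN^{\log}_p)=\bigoplus_{\mu_1,\dots,\mu_s\geq0}x^\mu\otimes F_pQ[\lambda'].
\end{equation}
The sheaf $\cN^{\log}_p$ has no higher cohomology, and $\rho$ induces an isomorphism $R_p/\Theta_0R_{p-1}\simeq H^0(Y,\cN^{\log}_p)$.
\end{lemma}

\begin{proof}
For fixed $k$, the rule $m\mapsto\mu$ in \eqref{eq:rho} is a bijection $\Z^d\to\gamma+\Z^d$, and $\mu_r=\phi_{k,m}(v_r)$ for $r\leq s$. Hence $t_0^kt^m\mapsto x^\mu\otimes\p_y^k$ defines an isomorphism of free $\cO(Y_\sigma)$-modules
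\[
\Gamma(Y_\sigma,\cP_p)\simeq\bigoplus_{\mu_1,\dots,\mu_s\geq0}x^\mu\otimes F_pD_y[\lambda'].
\]
It turns $\rho$ into the projection $D_y\to Q$, which proves \eqref{eq:logchart}. It also turns the $\cO$-linear operator $\Theta_0$ into right multiplication by $y\p_y-\beta_0$, as one sees by comparing
\[
\Theta_0(t_0^kt^m)=(k-\beta_0)\,t_0^kt^m+y\,t_0^{k+1}t^{m+a_u}
\qquad\text{with}\qquad
\p_y^k(y\p_y-\beta_0)=(k-\beta_0)\,\p_y^k+y\,\p_y^{k+1}.
\]
Orders add under multiplication in $D_y$. So this right multiplication is an injection $F_{p-1}D_y\to F_pD_y$ with cokernel $F_pQ$. We obtain an exact sequence
\[
0\longrightarrow\cP_{p-1}\xrightarrow{\ \Theta_0\ }\cP_p\xrightarrow{\ \rho\ }\cN^{\log}_p\longrightarrow0,
\]
and the remaining claims follow from Lemma \ref{lem:vanishing}.
\end{proof}

\subsection{The logarithmic subcomplex}

Next we show that the polar terms in \eqref{eq:chart} do not contribute to the direct image. Let $\Lambda^\bullet$ be the exterior algebra over $\C$ on the forms $dt_1/t_1,\dots,dt_d/t_d$. In each chart it is also the exterior algebra on the $dx_r/x_r$. As the $x_r$ act invertibly on $N$, the terms of $\DR\,\cN$ are the sheaves $\Lambda^q\otimes_\C\cN$.

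\begin{proposition}\label{prop:log}
The sheaves $\Lambda^q\otimes\cN^{\log}_{p+q}$, $0\leq q\leq d$, form a subcomplex $\DR^{\log}_p$ of $F_p\DR\,\cN$. The inclusion induces an isomorphism on hypercohomology over $Y$.
\end{proposition}

\begin{proof}
It suffices to show that we get a quasi-isomorphic subcomplex on sections over each $Y_\sigma$, $\sigma\in\Sigma$. For $I\subset\{1,\dots,d\}$ with indicator vector $1_I$, we have $x^\mu\,dx_I/x_I=x^{\mu-1_I}dx_I$. So \eqref{eq:chart} gives
\[
K:=\Gamma(Y_\sigma,F_p\DR\,\cN)=\bigoplus_{\mu,I}\frac{dx_I}{x_I}\,x^\mu\otimes F_{p+\delta(\mu,I)}Q[\lambda'],\qquad\delta(\mu,I)=|I|-w(\mu-1_I).
\]
The formula for $w$ shows:
\begin{enumerate}
\item[(a)] If $\mu_1,\dots,\mu_s\geq0$, then $\delta(\mu,I)=|I|$.
\item[(b)] If $r\leq s$, $\mu_r<0$ and $r\notin I$, then $\delta(\mu,I\cup\{r\})=\delta(\mu,I)$.
\end{enumerate}
The differential is $\nabla=\sum_r\frac{dx_r}{x_r}\wedge\theta_r$, where $\theta_r$ is the vector field $x_r\p_{x_r}$ taken with $\lambda$ fixed. For $\eta\in Q[\lambda']$ the chain rule gives
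\begin{equation}\label{eq:theta}
\theta_r(x^\mu\otimes\eta)=\mu_r\,x^\mu\otimes\eta+\theta_r(y)\cdot(x^\mu\otimes\p_y\eta),\qquad\theta_r(y)\in x_r\,\cO(X_\sigma)[\lambda'].
\end{equation}
In particular, $\nabla$ never lowers any of the exponents $\mu_1,\dots,\mu_s$. For $0\leq r\leq s$, the summands with $\mu_1,\dots,\mu_r\geq0$ therefore form a subcomplex $K_r$. We have $K_0=K$, and $K_s=\Gamma(Y_\sigma,\DR^{\log}_p)$ by (a) and \eqref{eq:logchart}. It remains to prove that each $K_{r-1}/K_r$ is acyclic.

Filter this quotient by the subcomplexes $\{\mu_r\geq\alpha\}$. The filtration is finite, because the vanishing of $F_kQ$ for $k<0$ bounds $\mu_r$ from below. A graded piece $G$ consists of the summands of $K_{r-1}$ with $\mu_r=\alpha$, for some $\alpha<0$. By \eqref{eq:theta}, the $r$-th term of $\nabla$ acts on $G$ as $\alpha\frac{dx_r}{x_r}\wedge$. Let $\kappa$ be the contraction with $\theta_r$, which removes the factor $dx_r/x_r$. By (b) it maps $G$ to itself. It anticommutes with the other terms of $\nabla$, so that $\nabla\kappa+\kappa\nabla=\alpha$ on $G$. As $\alpha\neq0$, the complex $G$ is acyclic.
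\end{proof}

\subsection{The direct image and the main theorem}

The two theorems of the introduction now follow by taking global sections.

\begin{theorem}\label{thm:general}
For every $\tb\in(-1,0]\times\R^d$ there is a $D_V$-linear isomorphism
\[
R\Big/\sum_{l=0}^d\Theta_lR\simeq\Gamma(V,\cG^{\tb}_{\tA})
\]
which carries the image of $R_{p+d}$ onto $\Gamma(V,F^H_p\cG^{\tb}_{\tA})$ for all $p\in\Z$.
\end{theorem}

\begin{proof}
We have $\pr=\pi\circ\iota$, where $\pi:Y\to V$ is the projection. So $(\cG^{\tb}_{\tA},F^H_\bullet)$ is obtained by applying (H3) to $(\cN,F)$.

By Proposition \ref{prop:log}, $\HH^0(Y,F_p\DR\,\cN)=\HH^0(Y,\DR^{\log}_p)$. The terms of $\DR^{\log}_p$ are acyclic by Lemma \ref{lem:resolution}. This group is therefore the cokernel of the last differential on global sections, namely
\[
H^0(Y,\cN^{\log}_{p+d})\Big/\sum_{l=1}^dt_l\p_{t_l}H^0(Y,\cN^{\log}_{p+d-1}).
\]
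By Lemma \ref{lem:resolution} and \eqref{eq:intertwine}, the map $g\mapsto\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}\otimes\rho(g)$ thus induces isomorphisms
\[
R_{p+d}\Big/\sum_{l=0}^d\Theta_lR_{p+d-1}\ \xrightarrow{\ \simeq\ }\ \HH^0(Y,F_p\DR\,\cN).
\]
This map is $D_V$-linear on $R$ and does not depend on $p$. The \v Cech complex of $\DR\,\cN$ is the union of those of the $F_p\DR\,\cN$, so the direct limit over $p$ gives $R/\sum_l\Theta_lR\simeq\HH^0(Y,\DR\,\cN)$. By (H3), $F^H_p$ is the image of $\HH^0(Y,F_p\DR\,\cN)$, which is the image of $R_{p+d}$.
\end{proof}

\begin{theorem}[Reichelt--Sevenheck]\label{thm:main}
Let $\tA$ be normal, let $\tb\in\mathfrak A_{\tA}$ and let $\beta_0\in(-1,0]$. Then $\cM^{\tb}_{\tA}$ underlies the complex mixed Hodge module ${}^H\cG^{\tb}_{\tA}$, and
\[
(\cM^{\tb}_{\tA},F^H_\bullet)=(\cM^{\tb}_{\tA},F^{ord}_{\bullet+d}).
\]
\end{theorem}

\begin{proof}
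Since $V$ is affine, it suffices to compare global sections. Lemma \ref{lem:GKZ} and Theorem \ref{thm:general} identify those of $\cM^{\tb}_{\tA}$ and of $\cG^{\tb}_{\tA}$ with $R/\sum_l\Theta_lR$. Both $F^{ord}_{p+d}$ and $F^H_p$ correspond to the image of $R_{p+d}$.
\end{proof}

\begin{remark}
The isomorphism $\cM^{\tb}_{\tA}\simeq\cG^{\tb}_{\tA}$ used in \cite{RS20} agrees with ours up to a constant. Indeed, it is constructed by writing both sides as the Fourier--Laplace transform of the direct image of a rank one connection under a locally closed embedding. These two functors are fully faithful, so every automorphism of $\cM^{\tb}_{\tA}$ is a scalar.
\end{remark}

\begin{remark}
The condition $\beta_0\in(-1,0]$ only fixes the shift. Replacing $\beta_0$ by $\beta_0-\lceil\beta_0\rceil$ does not change ${}^H\!\cL$, and it multiplies $R$ by $t_0^{-\lceil\beta_0\rceil}$, compatibly with the $\Theta_l$. Hence Theorem \ref{thm:general} holds for every $\tb\in\R^{d+1}$, with $R_{p+d+\lceil\beta_0\rceil}$ in place of $R_{p+d}$. For normal $\tA$ and any admissible $\tb$ we get $F^H_p=F^{ord}_{p+d+\lceil\beta_0\rceil}$. If $\tb$ is admissible but $\tA$ is not normal, we still have $S=\Z^{d+1}\cap C$. Theorem \ref{thm:general} then gives the Hodge filtration on the better behaved GKZ-system of Borisov and Horja \cite{BH13}.
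\end{remark}

\end{document}
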